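\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\titleformat{\section}{\normalfont\large\bfseries\centering}{\thesection.}{0.35em}{}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
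\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title{Three-step nilpotent quasi-projective groups\\ of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A torsion-free nilpotent fundamental group of a smooth complex quasi-projective variety is known to have class at most two if its rank is at most seven or its first Betti number is at most three. We show that a single surface attains both thresholds: its fundamental group has class three, rank eight, and first Betti number four. This realizes a candidate that Shimoji had left undecided.

We then classify, up to commensurability, all such groups of rank eight, first Betti number four, and class at least three. There is one commensurability class for each \'etale cubic $\Q$-algebra, and exactly one further class. Each is realized by the complement of a configuration of elliptic curves in a blowup of an abelian surface.
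\end{abstract}

\section*{Introduction}

Let $X$ be a smooth connected complex quasi-projective variety whose fundamental group $\Gamma$ is torsion-free and nilpotent. The basic invariants of $\Gamma$ are its nilpotency class, its rank (or Hirsch length), and its first Betti number $b_1$.

Class two occurs for the complement of the zero section in a line bundle of nonzero degree on an elliptic curve. Projective examples of class two come from the work of Sommese and Van de Ven \cite{SommeseVandeVen} and Campana \cite{Campana}. Carlson and Toledo \cite{CarlsonToledo} found Lie algebras of class three with the quadratic presentations required in the projective case. Campana asked whether a larger class is possible, and Aguilar and Campana \cite[\S6]{AguilarCampana} extended the question to open varieties. The class is at most two if $X$ is special, by Cao, Deng, Hacon, and P\u aun \cite{CDHP}, or aspherical, by Rogov \cite{Rogov}. In general it need not be: Polevoy and Rogov \cite{PolevoyRogov} recently constructed an affine surface with three-step nilpotent fundamental group. They also report that Shimoji has obtained virtually nilpotent examples of higher class.

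We ask how small such a group can be. Shimoji \cite[Theorems~1.1 and~1.2]{Shimoji} deduced from Morgan's Hodge-theoretic restrictions \cite{Morgan} that $\Gamma$ has class at most two if $b_1\leq3$ or if its rank is at most seven. He also found a Lie algebra of class three and dimension eight that satisfies those restrictions, and left the case of rank eight open \cite[Remark~1.1]{Shimoji}; see also \cite[\S6]{ShimojiNilmanifolds}.

His algebra belongs to a family indexed by binary cubic forms. Let $U=\Q e_1\oplus\Q e_2$, and let $W$ be a two-dimensional rational vector space with a nonzero alternating form $\omega$. Regard $F\in\Sym^3U$ as a cubic form on $U^*$, and let $f$ be the symmetric trilinear form with $f(\alpha,\alpha,\alpha)=F(\alpha)$. Define a Lie algebra, graded in degrees $1,2,3$, by
\begin{gather*}
\n_F=(U^*\otimes W)\oplus U\oplus W,\\
[\alpha\otimes w,\beta\otimes w']=\omega(w,w')\,f(\alpha,\beta,\cdot\,),
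\qquad
[\alpha\otimes w,u]=\alpha(u)\,w.
\end{gather*}
The Jacobi identity holds because $f$ is symmetric and $\bigwedge^3W=0$. We call $F$ \emph{essential} if it is not a scalar multiple of the cube of a linear form. This is equivalent to the condition that the vectors $f(\alpha,\beta,\cdot\,)$ span $U$. In that case $\n_F$ has class three and first Betti number four. Shimoji's algebra is the one attached to $F_0=e_1^3+3e_1e_2^2$.

We first show that there are no other candidates with these invariants:

\begin{maintheorem}\label{thm:restriction}
Let $\Gamma$ be a torsion-free nilpotent fundamental group of a smooth quasi-projective variety. Suppose that $b_1=4$, that $\Gamma$ has rank at most eight, and that its class is at least three. Then the rational Lie algebra of $\Gamma$ is isomorphic to $\n_F$ for an essential cubic $F$.
\end{maintheorem}

Groups of this kind exist, so neither of Shimoji's bounds can be improved:

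\begin{maintheorem}\label{thm:sharp}
There are smooth quasi-projective surfaces whose fundamental groups are torsion-free nilpotent of class three, rank eight, and first Betti number four. These groups fall into infinitely many commensurability classes. Moreover, every lattice in the simply connected Lie group with Lie algebra $\n_{F_0}\otimes\R$ has a finite-index subgroup that is the fundamental group of such a surface.
\end{maintheorem}

Taking products with copies of $\C^\times$, we see that class three occurs in rank $r$ if and only if $r\geq8$. Theorem~\ref{thm:sharp} follows from our main result, which realizes every algebra allowed by Theorem~\ref{thm:restriction}:

\begin{maintheorem}\label{thm:main}
For every essential rational binary cubic $F$, there is a smooth quasi-projective surface $X$ whose fundamental group is torsion-free nilpotent with rational Lie algebra $\n_F$. One can take $X$ to be the complement of a union of elliptic curves in a blowup of $E\times E$, for an elliptic curve $E$.

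Consequently, the commensurability classes of the groups in Theorem~\ref{thm:restriction} consist of one class for each isomorphism class of \'etale cubic $\Q$-algebras, together with the class attached to $F=e_1^2e_2$.
\end{maintheorem}

The proof of Theorem~\ref{thm:restriction} uses only Morgan's restrictions. For these invariants, therefore, his necessary conditions are also sufficient up to finite index. Our surfaces are noncompact and give no information on the projective form of Campana's question. We also do not classify the groups of rank eight with $b_1\geq5$.

Removing elliptic curves from a blowup of $E\times E$ is a construction of Hirzebruch \cite{Hirzebruch}. In his configuration the curves become disjoint on the blowup, and their complement is a ball quotient. In ours many double points remain, and they are what makes the fundamental group nilpotent.

\subsection*{Strategy of proof}
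We use translates of the three curves $s=0$, $t=0$, and $s+t=0$ in $E\times E$, and we blow up the triple points. Each exceptional curve is rational and meets the boundary transversely on three different components. It kills a product of three meridians. At a double point, two meridians commute.

The main task is to compute the kernel $K$ of $\pi_1(X)\to\pi_1(E\times E)$. We choose the translates so that the triple points force the meridians of parallel curves to form an arithmetic progression, while the double points force its common difference to be central. This is first proved for a periodic real line arrangement. The preimage of our configuration in $\C^2$ is covered by copies of that arrangement, and we obtain $K\simeq\Z^4$.

If there are $n_1,n_2,n_3$ curves in the three directions, a count of winding numbers shows that the commutators in $\pi_1(X)$ are governed by the cubic
\[
n_1e_1^3+n_2e_2^3-n_3(e_1+e_2)^3.
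\]
The ratios of the $n_j$ can be prescribed in an open set. This is enough to reach every essential cubic, up to scaling and a rational change of variables.

\subsection*{Organization of the paper}
Section~\ref{sec:hodge} contains the proof of Theorem~\ref{thm:restriction}. Sections~\ref{sec:real}--\ref{sec:commutator} construct the surfaces and compute their fundamental groups. In Section~\ref{sec:cubics} we classify the cubics and deduce Theorem~\ref{thm:main}, followed by Theorem~\ref{thm:sharp}.

\section*{Notation and conventions}

Varieties are complex and connected. Loops are multiplied from left to right. We write $\gamma_j$ for the terms of the lower central series of a group or Lie algebra, starting with $\gamma_1$, and $\gr$ for the associated graded Lie algebra.

The \emph{rational Lie algebra} of a finitely generated torsion-free nilpotent group $\Gamma$ is the Lie algebra $\n$ of its rational Malcev completion. Its dimension is the rank of $\Gamma$, and $\gr\n\simeq(\gr\Gamma)\otimes\Q$. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Two finitely generated torsion-free nilpotent groups are commensurable exactly when their rational Lie algebras are isomorphic. If $\Gamma$ is a lattice in a simply connected nilpotent Lie group, that group has Lie algebra $\n\otimes\R$. For these facts, see \cite[Chapter~II]{Raghunathan} and \cite[Appendix~A]{Quillen}.

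A \emph{meridian} of a curve in a surface is a small positively oriented loop around it, joined to the base point by a path. A contractible subset may serve as a base point. Two binary cubics over a field $k$ are \emph{equivalent} if one is a nonzero multiple of a $\GL_2(k)$-translate of the other.

\section{Restrictions from Hodge theory}\label{sec:hodge}

Let $\n$ be the rational Lie algebra of a torsion-free nilpotent fundamental group of a smooth quasi-projective variety. Morgan's theorem \cite[Theorem~9.4]{Morgan}, in the form recalled in \cite[Theorem~1.5]{Shimoji} and with the signs of the indices reversed, gives a Lie algebra bigrading
\[
\n_\C=\bigoplus_{p,q\geq0,\ p+q\geq1}\n_{p,q},
\qquad \dim\n_{p,q}=\dim\n_{q,p},
\]
with two properties. The group $H^1(\n_\C)$ has only the types $(1,0)$, $(0,1)$, $(1,1)$, and $H^2(\n_\C)$ has only types $(p,q)$ with $p,q\leq2$. We call $p+q$ the weight, and we write $d$ for the differential on $\bigwedge^\bullet\n_\C^*$. The following observation is due to Shimoji \cite[Proposition~3.2]{Shimoji}.

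\begin{lemma}\label{lem:decomposable}
Let $x,a\in\n_\C^*$ be homogeneous, with $dx=0$ and $0\neq da\in x\wedge\n_\C^*$. Then the type $(p,q)$ of $x\wedge a$ satisfies $p,q\leq2$.
\end{lemma}

\begin{proof}
The form $x\wedge a$ is closed. It is nonzero because $x$ is closed and $a$ is not. If $p\geq3$ or $q\geq3$, then $x\wedge a=da'$ for a homogeneous $a'$ of larger weight than $a$. The same argument applies to $a'$. Repeating it contradicts the finite dimension of $\n$.
\end{proof}

\begin{lemma}\label{lem:rational-form}
Let $\n$ be a rational Lie algebra. Suppose that $\n_\C=V\oplus U\oplus W$ is graded in degrees $1,2,3$ and generated by $V$, that $\dim U=\dim W=2$, and that the bracket induces an isomorphism $V\to\Hom(U,W)$. Then $\n\simeq\gr\n\simeq\n_F$ for an essential rational cubic $F$.
\end{lemma}

\begin{proof}
We descend the grading by a standard argument; see \cite{Cornulier}. Multiplication by the degree is a derivation of $\n_\C$ inducing the identity on its abelianization. The existence of such a derivation is a system of linear equations over $\Q$, so $\n$ has one too. It acts by $j$ on $\gamma_j\n/\gamma_{j+1}\n$, and its eigenspaces identify $\n$ with $\gr\n$. The remaining hypotheses concern $\gr\n$ and do not depend on the ground field. We may therefore take $V,U,W$ rational, with $V=U^*\otimes W$ and $[\alpha\otimes w,u]=\alpha(u)w$.

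Choose a basis $w_1,w_2$ of $W$, and set
\[
f(\alpha,\beta,\gamma)=\gamma\bigl([\alpha\otimes w_1,\beta\otimes w_2]\bigr).
\]
The Jacobi identity for $\alpha\otimes w_1$, $\beta\otimes w_1$, $\gamma\otimes w_2$ reads
\[
\bigl(f(\beta,\gamma,\alpha)-f(\alpha,\gamma,\beta)\bigr)w_1
+\gamma\bigl([\alpha\otimes w_1,\beta\otimes w_1]\bigr)w_2=0.
\]
Thus $U^*\otimes w_1$ is abelian, and $f$ is symmetric in its first and third arguments. Exchanging $w_1$ and $w_2$ shows that $U^*\otimes w_2$ is abelian and that $f$ is symmetric in its second and third arguments. Hence $f$ is symmetric, and $\n\simeq\n_F$ with $\omega(w_1,w_2)=1$. The cubic is essential because $[V,V]=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
The algebra $\n_\C$ is generated in types $(1,0)$, $(0,1)$, $(1,1)$, and $d$ is injective on the $1$-forms of every other type. Put $h=\dim\n_{1,0}$. Since $b_1=4$, we have $h\leq2$, and the closed $1$-forms of type $(1,1)$ form a space $Z$ of dimension $4-2h$.

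Suppose that $h=0$. Then $\n_\C$ is generated by $\n_{1,1}$, whose dual is $Z\simeq\C^4$. By Lemma~\ref{lem:decomposable}, the subspace $d(\n_{2,2}^*)\subset\bigwedge^2Z$ contains no nonzero decomposable form. The decomposable forms make up a quadric hypersurface, so this subspace is zero or is spanned by one nondegenerate form $dz$. In the second case $x\wedge dz\neq0$ for all nonzero $x\in Z$. In both cases $Z\wedge\n_{2,2}^*$ contains no nonzero closed form. Hence $\n_{3,3}=0$ and the class is at most two, a contradiction.

Now let $h\geq1$. Every element of $\bigwedge^2\n_{1,0}^*$ is decomposable, so Lemma~\ref{lem:decomposable} gives $\n_{2,0}=0$, and then $\n_{3,0}=0$. Likewise $\n_{0,2}=\n_{0,3}=0$. For nonzero $a\in\n_{2,1}^*$, the same lemma shows that
\begin{equation}\label{eq:rank-two}
da\in\n_{1,0}^*\otimes\n_{1,1}^*\quad\text{has rank at least two.}
\end{equation}
The corresponding statement holds in type $(1,2)$.

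If $h=1$, then \eqref{eq:rank-two} shows that weight three vanishes. A nonzero $1$-form $a$ of weight four would have $da\in\bigwedge^2\n_{1,1}^*$. The subspace $Z$ has codimension at most one in $\n_{1,1}^*$. For $z\in\n_{1,1}^*\setminus Z$ and $0\neq x\in Z$, the form $x\wedge z$ is not closed. Therefore $da\in\bigwedge^2Z$. As $\dim Z=2$, this contradicts Lemma~\ref{lem:decomposable}. So weight four vanishes as well. The generators have weight at most two, so all higher weights vanish, and the class is again at most two.

Thus $h=2$, and $\n_\C$ is generated in weight one. Since the class is at least three, $\n_{2,1}$ and $\n_{1,2}$ are nonzero. By \eqref{eq:rank-two}, $\dim\n_{1,1}\geq2$. The bound $\dim\n\leq8$ now forces
\[
\dim\n_{1,1}=2,\qquad\dim\n_{2,1}=\dim\n_{1,2}=1,
\]
with nothing in higher weight. Applying \eqref{eq:rank-two} once more, we find that the brackets give isomorphisms $\n_{1,0}\to\Hom(\n_{1,1},\n_{2,1})$ and $\n_{0,1}\to\Hom(\n_{1,1},\n_{1,2})$. Lemma~\ref{lem:rational-form} completes the proof.
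\end{proof}

\section{A periodic real line arrangement}\label{sec:real}

This section fixes the combinatorics of the construction and proves the commutativity statement on which it rests.

Call a triple of positive integers $(n_1,n_2,n_3)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
n_2\leq n_1,\qquad 2n_3<n_1,\qquad n_2+2n_3\geq n_1+7.
\end{equation}
These inequalities imply $n_2\geq8$ and $n_3\geq4$. Fix an admissible triple and put
\begin{gather*}
S_1=\Z,\qquad S_2=\{0,1,\ldots,n_2-1\}+n_1\Z,\\
S_3=\bigl(\{0\}\cup\{3,5,\ldots,2n_3-1\}\bigr)+n_1\Z.
\end{gather*}
The set $S_j$ consists of $n_j$ residue classes modulo $n_1$. We will use two properties.
\begin{itemize}
\item[(P1)] The set $S_3$ contains no two consecutive integers, and $1,2\notin S_3$.
\item[(P2)] Every integer has the form $m-l-1$ with $m,m+2\in S_3$ and $l,l+1\in S_2$.
\end{itemize}
The first follows from $2n_3-1\leq n_1-2$. For the second, let $m$ run through $3,5,\ldots,2n_3-3$ and $l$ through $0,1,\ldots,n_2-2$. The values of $m-l-1$ then fill an interval of $n_2+2n_3-7\geq n_1$ integers, and we may translate $m$ by multiples of $n_1$.

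Use coordinates $(s,t)$ on $\C^2$. Let $M$ be the complement of the lines
\[
s=k\quad(k\in S_1),\qquad t=l\quad(l\in S_2),\qquad s+t=m\quad(m\in S_3).
\]
We call the lines of the third family \emph{diagonal}. The triple points are the points $(k,l)\in S_1\times S_2$ with $k+l\in S_3$, and all other intersections are double points. The \emph{Hopf loop} at a triple point is the loop $(k+\tau,l+\tau)$, where $\tau$ runs around a small circle about $0$. Let $H$ be the quotient of $\pi_1(M)$ by the normal subgroup generated by all Hopf loops.

As base point we take the convex set $B=\{\im s>0,\ \im t>0\}\subset M$. The intersection points divide the real lines into open segments, called \emph{edges}. For an edge $e$, a point $P\in e$, and a small $\varepsilon>0$, let $g_e$ be the meridian
\[
\theta\longmapsto P+i\varepsilon e^{i\theta}(1,1),\qquad 0\leq\theta\leq2\pi.
\]
The next lemma is the part of Randell's presentation \cite{Randell} that we need. Since our arrangement is infinite, we give a proof.

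\begin{lemma}\label{lem:relations}
The class $g_e$ has a common value $x_k$ for all edges on $s=k$, and a common value $y_l$ for all edges on $t=l$. These elements generate $H$. In $H$, they satisfy
\begin{align}
x_ky_l&=y_lx_k&&\text{if }k+l\notin S_3,\label{eq:double}\\
y_{l'}x_{m-l'}&=x_{m-l}y_l&&\text{if }m\in S_3\text{ and }l<l'\text{ are successive elements of }S_2.\label{eq:triple}
\end{align}
\end{lemma}

\begin{proof}
We first show that the $g_e$ generate $\pi_1(M)$. For a line $\ell=c$, where $\ell$ is $s$, $t$, or $s+t$, call $\{\re\ell=c,\ \im\ell\leq0\}$ its shadow. The complement of all shadows is stable under translation by $r(i,i)$ for $r\geq0$, and these translations carry any compact subset into $B$. That complement is therefore simply connected. A loop in general position crosses the shadows finitely many times, at points whose real parts lie on edges. The part of a shadow in $M$ lying over an edge $e$ is convex and meets no other shadow. The loop $g_e$ crosses it once and crosses nothing else. Hence every loop is a product of the $g_e^{\pm1}$.

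Let $e$ lie on $s=k$. Translating $g_e$ by $(0,ir)$ for $0\leq r\leq1$ does not change real parts, so it is a based homotopy in $M$. On the translated loop, $\im t$ and $\im(s+t)$ are positive, and we may slide it freely in the real $t$-direction. Thus $g_e$ depends only on $k$. The same argument applies to $t=l$.

Near a double point, the complement has abelian fundamental group. So the meridians of the two lines commute, and each is the same on both sides of the point. This gives \eqref{eq:double}.

At a triple point $(k,l)$, let $z^+$ and $z^-$ be the meridians of the adjacent diagonal edges with $s>k$ and $s<k$. Consider the complex line $\tau\mapsto(k+\tau+\delta,\,l+\tau-\delta)$ for a very small real $\delta$. Near the triple point it meets $s=k$, the diagonal, and $t=l$ at $\tau=-\delta$, $0$, and $\delta$, respectively. It meets $B$ in the upper half-plane. A circle enclosing the three punctures is homotopic to the Hopf loop. It represents $x_kz^+y_l$ if $\delta>0$, and $y_lz^-x_k$ if $\delta<0$. Consequently, in $H$,
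\[
z^+=(y_lx_k)^{-1},\qquad z^-=(x_ky_l)^{-1}.
\]
On the line $s+t=m$, only double points lie between the successive triple points $(m-l',l')$ and $(m-l,l)$. So $z^+$ at the first equals $z^-$ at the second, which is \eqref{eq:triple}. This also expresses $g_e$, for every diagonal edge $e$, in terms of the $x_k$ and $y_l$.
\end{proof}

\begin{proposition}\label{prop:real-abelian}
The group $H$ is abelian. There is an element $u\in H$ such that
\[
x_k=x_0u^k\quad(k\in S_1),\qquad y_l=y_0u^l\quad(l\in S_2).
\]
\end{proposition}

\begin{proof}
Put $u_k=x_k^{-1}x_{k+1}$. Let $m\in S_3$ and $l,l+1\in S_2$, and set $k=m-l-1$. Relation \eqref{eq:triple} says that $y_{l+1}x_k=x_{k+1}y_l$. By (P1), $m+1\notin S_3$, so $x_{k+1}$ commutes with $y_{l+1}$. It follows that
\begin{equation}\label{eq:difference}
u_{m-l-1}=y_l^{-1}y_{l+1}.
\end{equation}
The right side does not involve $m$. Property (P2) therefore gives $u_k=u_{k+2}$ for all $k$. Taking $l=0$ and $m=0,3$ gives $u_{-1}=u_2$. Hence all the $u_k$ equal $u=y_0^{-1}y_1$, and $x_k=x_0u^k$.

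Since $1,2\notin S_3$, the element $x_1$ commutes with $y_0$ and $y_1$, and so with $u$. Thus the $x_k$ generate an abelian group, which is also generated by any two consecutive ones. Each $y_l$ commutes with $x_{1-l}$ and $x_{2-l}$, and hence with all the $x_k$. Relation \eqref{eq:triple} now becomes $y_{l'}=y_lu^{l'-l}$, so $y_l=y_0u^l$. The group $H$ is generated by the commuting elements $x_0,y_0,u$.
\end{proof}

\section{The surface and its abelian cover}\label{sec:surface}

We now pass from lines to elliptic curves. Put $\Lambda=n_1\Z+i\Z$ and $E=\C/\Lambda$. The lines of Section~\ref{sec:real} project to $n_1+n_2+n_3$ elliptic curves in $E\times E$. Blow up the points lying on three of these curves, and let $X$ be the complement of their strict transforms. Then $X$ is a smooth quasi-projective surface. Write $\Gamma=\pi_1(X)$.

Let $\widetilde X\to X$ be the pullback of the universal cover $\C^2\to E\times E$. It is connected, so with $K=\pi_1(\widetilde X)$ we have an exact sequence
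\begin{equation}\label{eq:extension}
1\longrightarrow K\longrightarrow\Gamma\longrightarrow\Lambda\oplus\Lambda\longrightarrow1.
\end{equation}
The surface $\widetilde X$ contains the complement $Y\subset\C^2$ of the lines
\[
s=k\quad(k\in S_1+i\Z),\qquad t=l\quad(l\in S_2+i\Z),\qquad s+t=m\quad(m\in S_3+i\Z).
\]
The difference $\widetilde X\setminus Y$ is the disjoint union of the exceptional curves, each with three points removed. Hence $\pi_1(Y)\to K$ is surjective, and its kernel is normally generated by the meridians of those curves. These meridians are the Hopf loops at the triple points.

\begin{proposition}\label{prop:kernel-abelian}
The group $K$ is abelian.
\end{proposition}

\begin{proof}
As base point take the real plane $\Pi=\{\re s=\re t=1/3\}\subset Y$. For $a,b\in\Z$, let $Y_{a,b}$ be the open subset of $Y$ defined by
\[
|\im s-a|<1,\qquad|\im t-b|<1,\qquad|\im(s+t)-a-b|<1.
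\]
These sets cover $Y$. Each is a convex open set with complex lines removed, and it meets $\Pi$ in a nonempty convex set. The same is true of each nonempty intersection of two of them, so these intersections are connected. By subdividing loops, we see that $K$ is generated by the images $K_{a,b}$ of the groups $\pi_1(Y_{a,b})$.

Translation by $(-ia,-ib)$ identifies $Y_{a,b}$ with $Y_{0,0}$, which is the part of $M$ where $|\im s|$, $|\im t|$, and $|\im(s+t)|$ are less than $1$. Multiplying both imaginary parts by a positive number preserves $M$. So the inclusion $Y_{0,0}\subset M$ is a homotopy equivalence. As the Hopf loops are trivial in $K$, the group $K_{a,b}$ is a quotient of $H$. It is abelian by Proposition~\ref{prop:real-abelian}.

In particular, all meridians in $Y_{a,b}$ of a given line $s=k$ with $\im k=a$ define the same element of $K$. One such meridian lies in $Y_{a,b}\cap Y_{a,b+1}$, so this element is independent of $b$. Denote it by $x_k$. Using $Y_{a,b}\cap Y_{a+1,b}$ and $Y_{a,b}\cap Y_{a+1,b-1}$, we define in the same way elements $y_l$ and $z_m$ for the other two families. Together these elements generate $K$.

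Two of these elements from different families lie in a common $K_{a,b}$, so they commute. Every line passes through a triple point: this follows from (P2) for the first family and from $S_1=\Z$ for the others. At a triple point, $x_ky_lz_{k+l}=1$. Therefore any two of the families generate $K$. Each family commutes with the other two, so each is central.
\end{proof}

From now on we write $K$ additively.

\begin{proposition}\label{prop:kernel}
There is an isomorphism $\varphi:K\to\Z[i]\oplus\Z^2$ with
\[
\varphi(x_k)=(k,e_1),\qquad
\varphi(y_l)=(l,e_2),\qquad
\varphi(z_m)=(-m,-e_1-e_2).
\]
The deck transformation $(\lambda_1,\lambda_2)\in\Lambda\oplus\Lambda$ acts by
\begin{equation}\label{eq:action}
(w,\ c_1e_1+c_2e_2)\longmapsto(w+c_1\lambda_1+c_2\lambda_2,\ c_1e_1+c_2e_2).
\end{equation}
\end{proposition}

\begin{proof}
A loop in $Y$ has nonzero winding number about only finitely many lines. Multiply each winding number by the value prescribed for the meridian of that line, and add. This defines a homomorphism on $\pi_1(Y)$. It vanishes on the Hopf loops, so it induces $\varphi$. The elements
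\[
x_0,\qquad y_0,\qquad u=x_1-x_0,\qquad v=x_i-x_0
\]
map to a basis of $\Z[i]\oplus\Z^2$. It suffices to show that they generate $K$.

Apply Proposition~\ref{prop:real-abelian} in $K_{a,b}$. It gives $x_{1+ia}-x_{ia}=y_{1+ib}-y_{ib}$ for all $a,b$, so these differences all equal $u$. It also gives
\[
x_{k+ia}=x_{ia}+ku\quad(k\in S_1),\qquad y_{l+ib}=y_{ib}+lu\quad(l\in S_2).
\]
Since $0$ belongs to each $S_j$, the point $(ia,ib)$ is a triple point. Hence $x_{ia}+y_{ib}=-z_{i(a+b)}$ depends only on $a+b$. It follows that $x_{i(a+1)}-x_{ia}=y_{i(b+1)}-y_{ib}$ for all $a,b$, and these differences all equal $v$. Thus the four elements generate the first two families, and so they generate $K$.

Translation by $(\lambda_1,\lambda_2)$ sends $x_k$ to $x_{k+\lambda_1}$ and $y_l$ to $y_{l+\lambda_2}$. This proves \eqref{eq:action}.
\end{proof}

\section{The commutator form}\label{sec:commutator}

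Let $\omega$ be the alternating form on $\Lambda$ with $\omega(n_1,i)=1$. Put $W=\Lambda\otimes\Q=\Z[i]\otimes\Q$, and identify $(\lambda_1,\lambda_2)\in\Lambda\oplus\Lambda$ with $e_1^*\otimes\lambda_1+e_2^*\otimes\lambda_2\in U^*\otimes W$.

\begin{proposition}\label{prop:group}
The cubic
\begin{equation}\label{eq:cubic}
F=n_1e_1^3+n_2e_2^3-n_3(e_1+e_2)^3
\end{equation}
is essential, and $\Gamma$ is torsion-free nilpotent with rational Lie algebra $\n_F$.
\end{proposition}

\begin{proof}
The cubes of at most four pairwise nonproportional binary linear forms are linearly independent. Since the $n_j$ are nonzero, $F$ is essential.

By \eqref{eq:extension} and Proposition~\ref{prop:kernel}, the group $\Gamma$ is an extension of $\Z^4$ by $\Z^4$. By \eqref{eq:action}, the series $\Gamma\supset K\supset\Z[i]\supset0$ is central. Hence $\Gamma$ is torsion-free nilpotent of rank eight.

Let $g,g'\in\Gamma$ have images $(\lambda_1,\lambda_2)$ and $(\lambda_1',\lambda_2')$. The class of $[g,g']$ in $K/\Z[i]=\Z^2$ depends only on these images. After a generic choice of base point, we may compute it from the boundary of a parallelogram in $\C^2$ spanned by the two vectors. The $s$-coordinate of this loop bounds a parallelogram spanned by $\lambda_1,\lambda_1'$. Its winding numbers about the points of one coset of $\Lambda$ add up to $\omega(\lambda_1,\lambda_1')$. The same holds for $t$ and $s+t$, with the corresponding vectors. The set $S_j+i\Z$ is a union of $n_j$ cosets, so the definition of $\varphi$ gives
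\begin{equation}\label{eq:commutator}
[g,g']\equiv n_1\omega(\lambda_1,\lambda_1')e_1+n_2\omega(\lambda_2,\lambda_2')e_2
-n_3\omega(\lambda_1+\lambda_2,\lambda_1'+\lambda_2')(e_1+e_2).
\end{equation}

Formulas \eqref{eq:commutator} and \eqref{eq:action} give exactly the two brackets defining $\n_F$. As $F$ is essential, the image of $\gamma_2\Gamma$ in $\Z^2$ has finite index. By \eqref{eq:action}, $\gamma_3\Gamma$ then has finite index in $\Z[i]$, and so $\gamma_2\Gamma$ has finite index in $K$. Therefore $(\gr\Gamma)\otimes\Q\simeq\n_F$. In particular $\Gamma$ has class three and $b_1=4$. By Theorem~\ref{thm:restriction}, its rational Lie algebra is isomorphic to its associated graded algebra, and hence to $\n_F$.
\end{proof}

\begin{remark}
The triple $(18,18,4)$ is admissible. Its cubic is $\tfrac12\xi(\xi^2+3\eta^2)$, where $\xi=e_1+e_2$ and $\eta=3(e_1-e_2)$. This is equivalent to $F_0$. By Proposition~\ref{prop:classification} below, a configuration of forty elliptic curves realizes Shimoji's algebra.
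\end{remark}

\section{Commensurability classes and the main result}\label{sec:cubics}

Two algebraic questions are left: when are two of the algebras $\n_F$ isomorphic, and which cubics arise from admissible triples? The answer to the first rests on the classical correspondence between binary cubics and cubic algebras.

\begin{proposition}\label{prop:classification}
Let $F,F'$ be essential rational cubics. Then $\n_F\simeq\n_{F'}$ if and only if $F$ and $F'$ are equivalent. The equivalence classes of cubics with three distinct roots correspond bijectively to the isomorphism classes of \'etale cubic $\Q$-algebras. Every other essential cubic is equivalent to $e_1^2e_2$.
\end{proposition}

\begin{proof}
An isomorphism $\n_F\to\n_{F'}$ induces a graded isomorphism, through the lower central series. Let its components on $U$ and $W$ be $g$ and $h$. Compatibility with $[\alpha\otimes w,u]=\alpha(u)w$ says that its component on $U^*\otimes W$ is ${}^tg^{-1}\otimes h$. Compatibility with the other bracket then says that $gF=(\det h)F'$. Conversely, any $g,h$ satisfying this equation define an isomorphism. Since $\det h$ can be any nonzero rational number, the first assertion follows.

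A nonzero cubic is determined up to a scalar by its zero scheme in $\PP^1_\Q$. If the roots are distinct, this scheme is the spectrum of an \'etale cubic algebra. Every such algebra occurs, because it has a primitive element. An isomorphism between two of these schemes is a Galois-equivariant bijection between their roots. It extends to a unique projective transformation over $\overline\Q$, which is defined over $\Q$ by uniqueness. Finally, an essential cubic with a repeated root has one double root and one simple root. Both are rational, so the cubic is equivalent to $e_1^2e_2$.
\end{proof}

The same argument over $\R$ shows that two real cubics with distinct roots are equivalent whenever they have the same number of real roots.

\begin{lemma}\label{lem:normal-form}
Every essential rational cubic $F$ is equivalent to the cubic \eqref{eq:cubic} of an admissible triple.
\end{lemma}

\begin{proof}
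Put $F_{\rho,\sigma}=e_1^3+\rho e_2^3-\sigma(e_1+e_2)^3$. It is enough to make $F$ equivalent to $F_{\rho,\sigma}$ with $\rho,\sigma$ rational and
\begin{equation}\label{eq:region}
\rho\leq1,\qquad2\sigma<1,\qquad\rho+2\sigma>1.
\end{equation}
Indeed, $(n,\rho n,\sigma n)$ then satisfies \eqref{eq:admissible} for every sufficiently large and divisible $n$. We have
\[
F_{1,\sigma}=(e_1+e_2)\bigl((1-\sigma)e_1^2-(1+2\sigma)e_1e_2+(1-\sigma)e_2^2\bigr).
\]
The quadratic factor has discriminant $3(4\sigma-1)$ and is never divisible by $e_1+e_2$. If $F$ has a repeated root, it is therefore equivalent to $F_{1,1/4}$, by Proposition~\ref{prop:classification}.

Suppose that $F$ has distinct roots, and let $\Omega\subset\R^2$ be the interior of the region \eqref{eq:region}. The cubic $F_{1,1/3}$ has three real roots, and $F_{1,1/5}$ has one. Both parameter values lie in the closure of $\Omega$. Hence $F$ is equivalent over $\R$ to $F_{\rho_0,\sigma_0}$ for some $(\rho_0,\sigma_0)\in\Omega$. We will approximate this real change of variables by a rational one.

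For a basis $\alpha,\beta$ of $U^*\otimes\R$ with $f(\alpha,\alpha,\beta)f(\alpha,\beta,\beta)\neq0$, set
\[
\tau=\frac{f(\alpha,\alpha,\beta)}{f(\alpha,\beta,\beta)},\qquad
c=-\tau f(\alpha,\alpha,\beta),\qquad a=F(\alpha)+c,\qquad b=\tau^3F(\beta)+c.
\]
The choice of $\tau$ makes the two middle coefficients of $F(\xi\alpha+\eta\tau\beta)$ equal, so
\[
F(\xi\alpha+\eta\tau\beta)=a\xi^3+b\eta^3-c(\xi+\eta)^3.
\]
The pair $(b/a,c/a)$ is a rational function of $(\alpha,\beta)$ with rational coefficients. Consider a real basis in which $F$ is a multiple of $F_{\rho_0,\sigma_0}$. There $\tau=1$ and $a\neq0$, and the pair equals $(\rho_0,\sigma_0)$. At every sufficiently close rational basis, $\tau a\neq0$ and the pair is a rational point of $\Omega$. This gives the required equivalence over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $F$, choose an admissible triple by Lemma~\ref{lem:normal-form}, and form the surface $X$ of Section~\ref{sec:surface}. By Propositions~\ref{prop:group} and~\ref{prop:classification}, the group $\pi_1(X)$ is torsion-free nilpotent with rational Lie algebra $\n_F$. Together with Theorem~\ref{thm:restriction}, this shows that the rational Lie algebras of the groups in question are exactly the $\n_F$ with $F$ essential. Proposition~\ref{prop:classification} lists their isomorphism classes, which correspond to the commensurability classes.
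\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
There are infinitely many nonisomorphic cubic fields, so the first two assertions follow from Theorem~\ref{thm:main}. Let $\Delta$ be a lattice in the Lie group with Lie algebra $\n_{F_0}\otimes\R$. Its rational Lie algebra has complexification $\n_{F_0}\otimes\C$. By Lemma~\ref{lem:rational-form}, it is isomorphic to $\n_F$ for an essential rational cubic $F$. Hence $\Delta$ is commensurable with $\pi_1(X)$ for a surface $X$ from Theorem~\ref{thm:main}. A common finite-index subgroup is the fundamental group of a finite \'etale cover of $X$, which is again a smooth quasi-projective surface.
\end{proof}

\end{document}
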